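# CCR and GCR Steinberg algebras: arbitrary groupoids, amenability, and a Thoma-type theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clark, Steinberg and van Wyk characterized the CCR and GCR Steinberg algebras of second-countable ample groupoids in terms of orbits and isotropy group algebras. We remove second countability and allow any unital coefficient ring. We prove that, over every nonzero ring, the isotropy groups must be amenable. Over $\mathbb C$, we show that countable isotropy groups must be virtually abelian unless they contain a very special kind of amenable group, of which we know no example.

## 1. Introduction

Following Kaplansky, a ring is *GCR* if every primitive quotient has a minimal left ideal. It is *CCR* if these quotients are also simple. Let $\mathcal G$ be an ample groupoid, not necessarily Hausdorff, with orbits $\mathcal O_u$ and isotropy groups $G_u$. Its Steinberg algebra $R\mathcal G$ is the $R$-span of the indicator functions of compact open bisections, under convolution.

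### Previous results

Let $k$ be a field and let $\mathcal G$ be second countable. Clark, Steinberg and van Wyk [CSW, Theorems 6.1 and 7.2] proved that $k\mathcal G$ is GCR (respectively CCR) if and only if the orbit space is $T_0$ (respectively $T_1$) and every $kG_u$ is GCR (respectively CCR). To my knowledge this is still the best general result. It is used in this form in [BCGW].

That theorem does not say which isotropy groups can occur. By analogy with Thoma's theorem [Th], the authors expect that, for countable $G$, the algebra $\mathbb CG$ is CCR exactly when $G$ is virtually abelian [CSW, §4]. This is known for solvable, linear and torsion groups [W, PT, Sn]. Those results assume CCR, not merely GCR. There are also primitivity theorems producing large simple modules for many groups containing free subgroups, most recently [Fl].

### New results

**Theorem A.** *Let $\mathcal G$ be any ample groupoid and $R$ any nonzero unital ring.*

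1. *$R\mathcal G$ is GCR if and only if every orbit is discrete and every $RG_u$ is GCR.*
2. *$R\mathcal G$ is CCR if and only if every orbit is closed and discrete and every $RG_u$ is CCR.*

Orbits carry the relative topology. By [CSW, Proposition 5.2], Theorem A contains both main theorems of [CSW]. The $T_0$ and $T_1$ conditions are insufficient in general. For example, let $(\mathbb Z/2)^{\mathbb N}$, made discrete, act on the compact group $(\mathbb Z/2)^{\mathbb N}$ by translation. The isotropy is trivial and there is a single orbit, which is not discrete.

**Theorem B.** *Let $G$ be any group and $R$ any nonzero unital ring. If $RG$ is GCR, then $G$ is amenable. Hence, if $R\mathcal G$ is GCR, all isotropy groups of $\mathcal G$ are amenable.*

In particular, $G$ is amenable if, for some field $k$, all simple $kG$-modules are finite dimensional or $kG$ is local. One cannot conclude "virtually abelian" here, since polycyclic groups have CCR group algebras over finite fields by Roseblade's theorem [CSW, Theorem 4.4].

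A *section* of a group is a quotient of a subgroup. The *virtual first Betti number* $vb_1(H)$ is the supremum of $\dim H_1(H_0;\mathbb Q)$ over finite-index subgroups $H_0\le H$. A group is *Noetherian* if all its subgroups are finitely generated.

**Theorem C.** *Let $G$ be a countable group with $\mathbb CG$ GCR.*

1. *Every elementary amenable section of $G$ is virtually abelian.*
2. *Every finitely generated section $H$ of $G$ with $vb_1(H)<\infty$ is virtually abelian.*
3. *If $\mathbb CG$ is CCR, every finitely generated subgroup of $G$ is Noetherian.*

Call a group *exceptional* if it is finitely generated and amenable, has $vb_1=\infty$, and all its elementary amenable sections are virtually abelian. Torsion groups and elementary amenable groups have no exceptional subgroups. Neither do linear groups, by the Tits alternative, nor any group whose finitely generated amenable subgroups are elementary amenable.

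**Corollary D.** *Let $\mathcal G$ be an ample groupoid whose isotropy groups are countable and have no exceptional subgroups.*

1. *$\mathbb C\mathcal G$ is GCR if and only if all orbits are discrete and all isotropy groups are virtually abelian.*
2. *$\mathbb C\mathcal G$ is CCR if and only if, in addition, all orbits are closed.*

*For (2), it suffices to exclude Noetherian exceptional subgroups.*

I do not know whether exceptional groups exist, so the expectation in [CSW] is not completely settled here. A counterexample to it would have to contain an amenable Noetherian group that is not virtually polycyclic. To my knowledge, no such group has been constructed.

## 2. A finiteness property of GCR rings

Modules are left modules unless stated otherwise. For a simple $A$-module $V$, ranks are taken over the division ring $D=\operatorname{End}_A(V)$. We use the following facts from [CSW, §§2–4].

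- $A$ is GCR if and only if, on each simple module, some element acts with finite nonzero rank. It is CCR if and only if every element acts with finite rank on each simple module.
- For rings with local units, both properties pass to quotients, matrix rings and corners $eAe$.
- If $V$ is simple, $e$ is idempotent and $eV\neq0$, then $eV$ is a simple $eAe$-module. Restriction identifies its endomorphism ring with $D$.
- (Schur's lemma.) If $A$ has countable dimension over $\mathbb C$, then $D=\mathbb C$.
- Countable virtually abelian groups have CCR complex group algebras.

For $X\subseteq A$, put $V^X=\{v\in V: Xv=0\}$, and let $AX$ be the left ideal generated by $X$.

**Lemma 1.** *Let $A$ be a unital GCR ring and suppose $AX\ne A$. Then there are a simple module $V$ and a finite set $F\subseteq X$ with $V^F=V^X\neq0$.*

*Proof.* By Zorn's lemma, choose an ideal $P$ maximal subject to $AX+P\ne A$. Let $V$ be a simple quotient of $A/(AX+P)$. Then $V^X\neq0$ and $PV=0$.

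The ideal $S$ of elements of finite rank on $V$ strictly contains $P$. Hence $1\in AF_0+s$ for some finite $F_0\subseteq X$ and some $s\in S$. It follows that $V^{F_0}\subseteq sV$ is finite dimensional over $D$. Among finite sets $F$ with $F_0\subseteq F\subseteq X$, take one minimizing $\dim_DV^F$. ∎

## 3. Proof of Theorem A

Put $A=R\mathcal G$. In this section $K,K',\dots$ denote compact open subsets of $\mathcal G^0$, and $U,U_i$ denote compact open bisections. An orbit is closed and discrete exactly when it meets every $K$ in a finite set.

Suppose $K\cap\mathcal O_u=\{u\}$ and $e=1_K$. Every arrow from $u$ into $K$ then lies in $G_u$. So restriction of functions is a surjective ring homomorphism
$$\rho:eAe\to RG_u. \tag{1}$$

**Necessity.** Let $u\in K$, put $e=1_K$, and let $X=\{1_{K'}:K'\subseteq K\setminus\{u\}\}$. Every element of $(eAe)X$ vanishes at $u$, so this left ideal of $eAe$ is proper. If $V$ is an $eAe$-module with $V^X\ne0$, then
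$$1_{K'}V\neq0\quad\text{whenever } K'\subseteq K\text{ meets }\mathcal O_u. \tag{2}$$
Indeed, choose $U$ with $u\in s(U)\subseteq K$ and $r(U)\subseteq K'$. Then $1_{U^{-1}}1_{K'}1_U=1_{s(U)}$ acts as the identity on $V^X$.

Suppose $A$ is GCR. Apply Lemma 1 to $eAe$ and $X$. It gives $V$ and a neighbourhood $K_0\subseteq K$ of $u$ with $1_{K_0}V=V^X\ne0$. Thus $1_{K'}V=0$ for all $K'\subseteq K_0\setminus\{u\}$. By (2), $K_0\cap\mathcal O_u=\{u\}$. So orbits are discrete, and each $RG_u$ is GCR by (1).

Suppose $A$ is CCR. Then each $RG_u$ is CCR by (1). A simple quotient $V$ of $eAe/(eAe)X$ is finite dimensional over its endomorphism ring $D$. Applying (2) to disjoint neighbourhoods gives $|K\cap\mathcal O_u|\le\dim_DV$. So orbits are closed and discrete.

**Sufficiency.** Assume orbits are discrete. Let $V$ be a simple $A$-module and $0\neq\xi\in V$. There is a unit $u$ such that $1_K\xi\neq0$ for all $K\ni u$. Otherwise we could choose $K_0$ with $1_{K_0}\xi=\xi$ and partition it into finitely many compact open sets whose indicators kill $\xi$.

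We claim that
$$1_{K'}V=0\quad\text{whenever }K'\cap\mathcal O_u=\emptyset. \tag{3}$$
If not, simplicity gives $\xi=\sum_i c_i1_{U_iK'}\eta_i$. The compact sets $r(U_iK')$ miss $u$. The indicator of a small neighbourhood of $u$ therefore kills $\xi$, a contradiction.

Fix $K$ with $K\cap\mathcal O_u=\{u\}$ and put $e=1_K$, so that $eV\ne0$. Let $f=\sum c_i1_{U_i}\in\ker\rho$, where $s(U_i),r(U_i)\subseteq K$. Choose a neighbourhood $K'\subseteq K$ of $u$ so small that:

- $U_iK'=\emptyset$ if $u\notin s(U_i)$;
- $U_iK'=U_jK'$ if $U_i$ and $U_j$ contain the same element of $G_u$.

Then $f1_{K'}=0$, and (3) gives $fV=0$. Thus $eV$ is a simple $RG_u$-module with endomorphism ring $D=\operatorname{End}_A(V)$.

If $RG_u$ is GCR, some $f\in eAe$ has finite nonzero rank on $eV$. Since $fV=feV$, the same holds on $V$.

Finally, suppose $RG_u$ is CCR and $\mathcal O_u$ is also closed. Then $e$ has finite rank. Any $K'$ meets $\mathcal O_u$ in finitely many points. Cover these by disjoint sets $r(U_i)\subseteq K'$ with $s(U_i)\subseteq K$. By (3), $1_{K'}$ acts as $\sum_i1_{U_i}e1_{U_i^{-1}}$, which has finite rank. The $1_{K'}$ are local units, so every element of $A$ has finite rank. ∎

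## 4. Proof of Theorem B

Bartholdi [B] showed that for nonamenable $H$, some $(kH)^{n}$ embeds in a free module of smaller rank. We need a quantitative version. We obtain it by combining his set system of cycles with polynomial evaluation codes.

Regard a row vector $a\in(kH)^n$ as a finitely supported function $H\to k^n$, and let $|a|$ be the size of its support. For $b\in M_n(kH)$, let $\|b\|$ be the sum of $|a|$ over the rows $a$ of $b$. This weight is subadditive.

**Lemma 2.** *Let $H$ be nonamenable and $k$ a field. There are $n\geq1$ and $x,y\in M_n(kH)$ such that*
$$\|ax+by\|\ge2(\|a\|+\|b\|)\qquad\text{for all }a,b\in M_n(kH).$$

*Proof.* By Følner's criterion, there is a finite $S_0\subseteq H$ with $|FS_0|\geq2|F|$ for all finite $F\subseteq H$. Put $S=S_0^m$, $s=|S|$ and $h=1+\frac12+\dots+\frac1s$. Since $h\le1+m\log|S_0|$, for large $m$ we have
$$|FS|\geq2^m|F|\ge6h|F|.$$

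Let $\Omega$ be the set of pairs $\omega=(\pi,C_\omega)$, where $\pi\in\operatorname{Sym}(S)$ and $C_\omega\subseteq S$ is an orbit of $\pi$. A random permutation has on average $h$ orbits, so $n:=|\Omega|=s!\,h$.

Let $\emptyset\ne I\subseteq S$. The first-return map of a uniformly random $\pi$ to $I$ is a uniformly random permutation of $I$, so it has on average one fixed point. Its fixed points correspond to the orbits meeting $I$ exactly once. Therefore
$$\#\{\omega:|C_\omega\cap I|=1\}=s!=n/h. \tag{4}$$

Take a finite extension $k'$ of $k$ containing distinct elements $\lambda_{t,\omega}$, for $(t,\omega)\in S\times\Omega$. Identify $(k')^{2n}$ with the polynomials of degree less than $2n$. Define linear maps $\alpha_t:(k')^{2n}\to(k')^\Omega$, written on the right, by
$$(p\alpha_t)_\omega=\begin{cases}p(\lambda_{t,\omega})&t\in C_\omega,\\0&t\notin C_\omega.\end{cases}$$
Then $Z=\sum_{t\in S}\alpha_tt$ is a $2n\times n$ matrix over $k'H$.

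Let $a=\sum_{f\in F}p_ff$ with every $p_f\ne0$. For $g\in FS$, put $I_g=\{t\in S:gt^{-1}\in F\}$. By (4), there are $n|FS|/h$ pairs $(g,\omega)$ for which $C_\omega\cap I_g$ is a singleton $\{t\}$. For such a pair, the $(g,\omega)$-coordinate of $aZ$ is $p_f(\lambda_{t,\omega})$, where $f=gt^{-1}$.

Different pairs give different triples $(f,t,\omega)$, and each $p_f$ has fewer than $2n$ roots. So $aZ$ has at least $n|FS|/h-2n|F|\geq4n|F|$ nonzero scalar coordinates. Hence $|aZ|\ge4|a|$.

Let $x,y$ be the two $n\times n$ blocks of $Z$. For row vectors $a',a''$ we obtain
$$|a'x+a''y|\geq4\max(|a'|,|a''|)\geq2(|a'|+|a''|).$$
Restricting scalars from $k'$ to $k$ enlarges $n$ and does not change supports. Now sum over rows. ∎

Support growth is a classical way to show that a one-sided ideal is proper [Fo, AN, Fl]. We use it to build a left ideal that violates Lemma 1.

*Proof of Theorem B.* Passing to a quotient, assume $R$ is simple. It is then an algebra over a prime field $k$. Suppose $G$ is nonamenable, and take $x,y\in B=M_n(kG)$ from Lemma 2.

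Call a tuple $(b_1,\dots,b_r)$ in $B$ *coercive* if, for some $c>0$,
$$\Big\|\sum a_ib_i\Big\|\ge c\sum\|a_i\|\qquad\text{for all }a_i\in B.$$
Replacing an entry $z$ by the two entries $xz,yz$ preserves coercivity.

We construct longer and longer coercive tuples $(\ell_1,\dots,\ell_m,z)$, starting with $m=0$ and $z=1$. Given such a tuple, split the last entry twice. This gives a coercive tuple $(\ell_1,\dots,\ell_m,\ell_{m+1},z',z'')$, with constant $c$, say. Choose $N$ with $2^Nc^2\ge1+c$ and put $w=x^Nz'$. The next tuple is
$$(\ell_1,\dots,\ell_{m+1},\ \ell_1w,\dots,\ell_mw,\ \ell_{m+1}w-1,\ z''). \tag{5}$$
A left linear combination of its entries has the form
$$\sum_{i\le m+1}a_i\ell_i+\Big(\sum_{i\le m+1}b_i\ell_i\Big)x^Nz'+dz''-b_{m+1}.$$
Its weight is at least
$$c\sum\|a_i\|+2^Nc^2\sum\|b_i\|+c\|d\|-\|b_{m+1}\|,$$
so (5) is coercive. Label its entries other than the last as $\ell_1,\ell_2,\dots$, and continue.

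Let $X=\{\ell_1,\ell_2,\dots\}$. If $1=\sum a_i\ell_i$, then at a late enough stage the relation $z-\sum za_i\ell_i=0$ contradicts coercivity. So $BX\neq B$.

Put $A=M_n(RG)$, which is GCR. A $k$-linear projection $R\to k$ induces a right $B$-linear retraction $A\to B$, so $AX\ne A$. Take $V$ and $F$ from Lemma 1, and let $0\ne v\in V^X$. Choose a stage at which $F\subseteq\{\ell_1,\dots,\ell_m\}$, and let $w$ be the element built at that stage. By (5), $wv\in V^F=V^X$. But (5) also gives $\ell_{m+1}wv=v\neq0$, a contradiction.

The assertion about groupoids follows from Theorem A. ∎

## 5. Proof of Theorem C(1)

Call a group *admissible* if it is a section of a countable group $G$ with $\mathbb CG$ GCR. Sections of admissible groups are admissible. Admissible groups are amenable by Theorem B. We do not know that GCR passes to subgroups, and the next lemma is a substitute.

**Lemma 3.** *Let $H$ be admissible, $C$ a nonzero quotient algebra of $\mathbb CH$, and $E\subseteq C$ a unital subalgebra. There is a right $E$-module $M$ of countable dimension, containing an element $m_0$ with zero annihilator, with the following property.*

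*For every left ideal $L$ of $E$ with $m_0\notin ML$, there is a $C$-module $U$ such that $U^L\neq0$ and some nonzero element of $E$ has finite (possibly zero) rank on $U$ over $\mathbb C$.*

*Proof.* Write $C=B/J$, where $B=\mathbb CH_1\subseteq A=\mathbb CG$ for a subgroup $H_1\le G$, and $A$ is GCR. Let $\tilde E\subseteq B$ be the preimage of $E$. Decomposing $G$ into cosets gives $AJ\cap B=J$. So we may choose an ideal $P$ of $A$ maximal subject to
$$(AJ+P)\cap\tilde E=J.$$
Let $M$ be the $A$–$C$-bimodule $A/(AJ+P)$, and let $m_0$ be the image of $1$. Its annihilator in $E$ is zero.

If $m_0\notin ML$, the cyclic $A$-module $M/ML$ has a simple quotient $V$. The space $U=V^J$ is a $C$-module, and the image of $m_0$ is a nonzero vector of $U^L$. The ideal $S$ of elements of finite rank on $V$ strictly contains $P$. Hence some $b\in\tilde E\setminus J$ lies in $AJ+S$. On $U$, this $b$ agrees with an element of $S$. By Schur's lemma it has finite rank over $\mathbb C$. ∎

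The *FC-centre* of a group is the union of its finite conjugacy classes. Define $\Delta_0=1$, let $\Delta_{\alpha+1}/\Delta_\alpha$ be the FC-centre of $H/\Delta_\alpha$, and take unions at limit ordinals. The series stabilizes at the *FC-hypercentre*, and the quotient by it has trivial FC-centre.

**Proposition 4.** *An admissible group $H$ equal to its FC-hypercentre is virtually abelian.*

*Proof.* We adapt an argument of Roseblade and Smith [RS]. Let $H$ act by conjugation. We prove the following by induction on $\alpha$.

> If $H_0\le H$ has finite index and $I_1\subsetneq I_2$ are $H_0$-invariant ideals of $\mathbb C\Delta_\alpha$, then some nonzero element of $I_2/I_1$ has finite $H_0$-orbit.

This is clear for $\alpha=0$. At a limit ordinal, intersect with an earlier term in which the ideals differ.

For the successor step, grade $\mathbb C\Delta_{\alpha+1}$ by $\Delta_{\alpha+1}/\Delta_\alpha$. Choose an element of $I_2\setminus I_1$ whose set $Y$ of degrees has least size. After translating it, assume $1\in Y$. After shrinking $H_0$, assume that $H_0$ centralizes $Y$.

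Let $I_i^Y$ consist of the elements of $I_i$ with all degrees in $Y$. Their degree-$1$ components form an $H_0$-invariant ideal $\theta_i$ of $\mathbb C\Delta_\alpha$. By minimality of $Y$, the surjection $I_2^Y\to\theta_2/\theta_1$ has kernel $I_1^Y$. So $\theta_2/\theta_1$ is nonzero and embeds equivariantly in $I_2/I_1$. The induction hypothesis completes the step.

Now let $\pi$ be an irreducible unitary representation of $H$, and put $C=\pi(\mathbb CH)$. Every nonzero ideal of $C$ contains a finite conjugation orbit $O\neq\{0\}$. It therefore contains $\sum_{b\in O}b^*b$, which commutes with $\pi(H)$ and so is a nonzero scalar. Thus $C$ is simple.

Apply Lemma 3 with $E=C$ and $L=0$. By simplicity, $1$ has finite rank on the nonzero module $U$, and $C$ embeds in $\operatorname{End}(U)$. So $C$, and hence $\pi$, is finite dimensional. A countable group whose irreducible unitary representations are all finite dimensional is of type I, and hence is virtually abelian by Thoma's theorem [Th]. ∎

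**Proposition 5.** *Let $H$ be admissible with trivial FC-centre. Then every locally virtually abelian normal subgroup $N$ of $H$ is trivial.*

*Proof.* Suppose $N\ne1$. Then $N$ is infinite. Let $\tau$ denote the coefficient of the identity in a group algebra.

*Step 1: every nonzero $H$-invariant ideal $I$ of $\mathbb CN$ meets $\mathbb QN$ nontrivially.* This is a standard argument; compare [P]. Choose $0\ne a=\sum_{i=1}^r\lambda_ia_i\in I$ with $\lambda_i\in\mathbb C$, $a_i\in\mathbb QN$ and $r$ minimal. After translation, assume $\tau(a_1)\ne0$. For $h\in H$, the element $a^ha_1-a_1^ha\in I$ has a shorter expression, so it is zero.

Let $S$ be the union of the supports of $a$ and $a_1$. By B. H. Neumann's lemma, $H$ is not a finite union of cosets of subgroups of infinite index. So some $h$ satisfies $s^h\notin SS^{-1}$ for all $s\in S\setminus\{1\}$. Comparing coefficients on $S$ gives $\tau(a)a_1=\tau(a_1)a$. Hence $a_1\in I$.

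*Step 2: localization.* Write $N=\bigcup N_n$ as an increasing union of finitely generated virtually abelian groups. Let $T_n\lhd N_n$ be free abelian of finite index. For a subfield $F\subseteq\mathbb C$, the semiprime ring $FN_n$ is finitely generated and torsion-free over the central domain $Z_n(F)=(FT_n)^{N_n}$. Inverting the nonzero elements of $Z_n(F)$ gives a semisimple artinian ring $Q_n(F)$. Non-zero-divisors of $FN_n$ remain so in $FN_{n+1}$, so $Q_n(F)\subseteq Q_{n+1}(F)$.

Take $M$ and $m_0$ from Lemma 3 for $C=\mathbb CH$ and $E=\mathbb CN$. Write $M=\bigcup M_n$ as an increasing union, where $M_n\ni m_0$ is a finitely generated $\mathbb CN_n$-module. The embedding $\mathbb CN_n\cong m_0\mathbb CN_n\subseteq M_n$ splits after localization to $Q_n(\mathbb C)$. Clearing denominators gives right $\mathbb CN_n$-linear maps
$$\phi_n:M_n\to\mathbb CN_n,\qquad\phi_n(m_0)=z_n\in Z_n(\mathbb C)\setminus\{0\}.$$

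Fix a countable subfield $F$ containing the coefficients of every $z_n$. Put $Q_n=Q_n(F)$ and $\tilde Q_n=\mathbb C\otimes_FQ_n$. The algebra $\tilde Q_n$ has countable dimension. By Schur's lemma, the nonzero elements of $Z_n(F)$ act on any simple $\tilde Q_n$-module as nonzero scalars. Such a module is therefore simple over $\mathbb CN_n$, and $z_n$ acts invertibly on it.

*Step 3: a simple $\mathbb CN$-module.* List as $I_1,I_2,\dots$ the $H$-invariant ideals of $FN$ generated by a single nonzero element. The ring $FH$ is prime by Connell's theorem [P], as $H$ has no nontrivial finite normal subgroup. Hence $I_jb\ne0$ for every $0\ne b\in FN$.

We construct indices $n_0<n_1<\cdots$ and simple $\tilde Q_{n_j}$-modules $W_0\subseteq W_1\subseteq\cdots$ such that $(I_j\cap FN_{n_j})W_j\neq0$ for $j\ge1$. Choose $n_0$ and $W_0$ arbitrarily.

Suppose $W_{j-1}$ is given, and put $n=n_{j-1}$. Some primitive central idempotent $e\in Q_n$ acts on $W_{j-1}$ as the identity. Clearing the denominator of $e$ shows that $ce\ne0$ for some $c\in I_j$. Choose $m>n$ with $c\in FN_m$, and a primitive central idempotent $f\in Q_m$ with $fce\ne0$.

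The $\tilde Q_m$-module
$$fQ_m\otimes_{Q_n}W_{j-1}=fQ_me\otimes_{eQ_n}W_{j-1}$$
is nonzero, because $eQ_n$ is simple artinian and both factors are nonzero. It is generated by $f\otimes w$ for any $w\neq0$. So it has a simple quotient $W_j$, and $W_{j-1}$ embeds in $W_j$. The simple ring $fQ_m$ acts faithfully on $W_j$, so $cW_j\neq0$. Put $n_j=m$.

The union $W=\bigcup W_j$ is a simple $\mathbb CN$-module annihilated by no $I_j$. Let $L$ be the annihilator of a nonzero vector of $W_0$. If $m_0\in ML$, then $m_0\in M_n(L\cap\mathbb CN_n)$ for some $n=n_j$. Applying $\phi_n$ gives $z_n\in L$, although $z_n$ is invertible on $W_j$. Thus $m_0\notin ML$.

*Step 4: the contradiction.* Lemma 3 gives a $\mathbb CH$-module $U$ containing $W$ as a $\mathbb CN$-submodule, and a nonzero $c\in\mathbb CN$ of finite rank on $U$. The annihilator of $U$ in $\mathbb CN$ is $H$-invariant and contains no $I_j$. It is zero by Step 1.

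Put $a=c^*c$, so that $\tau(a)>0$. Since $a$ has finite rank on a faithful module, $a\,\mathbb CN\,a$ is finite dimensional. Its elements are therefore supported in one finite set, and so $aga=0$ for all but finitely many $g\in N$.

Choose $g_1,g_2,\ldots\in N$ with $ag_i^{-1}g_ja=0$ for $i\neq j$. The self-adjoint elements $g_iag_i^{-1}$ are pairwise orthogonal in $\ell^2(N)$. They have equal norms, and each has inner product $\tau(a)>0$ with $1$. This contradicts Bessel's inequality. ∎

*Proof of Theorem C(1).* Let $H$ be admissible, with a normal subgroup $N$ such that $N$ and $H/N$ are locally virtually abelian. Let $\bar H$ be the quotient of $H$ by its FC-hypercentre. By Proposition 5, the image of $N$ in $\bar H$ is trivial. So $\bar H$ is locally virtually abelian, and Proposition 5 gives $\bar H=1$. By Proposition 4, $H$ is virtually abelian.

Every elementary amenable group is obtained from finite and abelian groups by iterating extensions and directed unions [Ch]. The result follows by transfinite induction. ∎

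A finitely generated amenable linear group is virtually solvable [Ti]. Consequently:
$$\text{every finitely generated admissible linear group is virtually abelian.} \tag{6}$$

## 6. Proof of Theorem C(2)

The split into transcendental and algebraic cases below is modelled on the study of just-infinite algebras in [FS].

Let $H$ be admissible and finitely generated, with $vb_1(H)<\infty$, and suppose it is not virtually abelian. Finitely generated virtually abelian groups are finitely presented. By Zorn's lemma we may therefore pass to a quotient and assume that every proper quotient of $H$ is virtually abelian. By Theorem C(1),
$$H\text{ has no nontrivial elementary amenable normal subgroup.} \tag{7}$$

The Hirsch lengths of the proper quotients are at most $vb_1(H)$. Choose $1\neq K\lhd H$ for which $H/K$ has maximal Hirsch length. The group $K$ is infinite by (7). For $1\ne g\in K$, the normal closure $K_g$ of $g$ in $H$ has finite index in $K$, by maximality.

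Choose an $H$-invariant ideal $J$ of $\mathbb CK$ maximal subject to $K$ embedding in $E=\mathbb CK/J$. Then $E\subseteq C=\mathbb CH/J\mathbb CH$. Let $I_g$ be the ideal of $E$ generated by $\{h-1:h\in K_g\}$. By maximality of $J$,
$$\text{every nonzero $H$-invariant ideal of $E$ contains some $I_g$ with $g\ne1$.} \tag{8}$$

*Step 1: $E$ is algebraic over $\mathbb C$.* Suppose $x\in E$ is transcendental. Take $M,m_0$ from Lemma 3 for the subalgebra $\mathbb C[x]\subseteq C$. The vectors $m_0(x-\lambda)^{-1}$ in $M\otimes_{\mathbb C[x]}\mathbb C(x)$ are linearly independent over $\mathbb C$. Since $M$ has countable dimension, $m_0\in M(x-\lambda)$ for only countably many $\lambda$.

Let $F$ be the field generated by the coefficients of a lift of $x$ to $\mathbb CK$. Choose $\lambda$ transcendental over $F$ with $m_0\notin M(x-\lambda)$. Lemma 3 gives a $C$-module $U$ on which $x$ has eigenvalue $\lambda$ and some nonzero $p(x)$ has finite rank. Then $q(x)p(x)U=0$ for some nonzero polynomial $q$.

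The annihilator of $U$ in $E$ is thus nonzero and $H$-invariant. By (8), $K$ acts on $U$ through a finite group. So $\lambda$ is algebraic over $F$, a contradiction.

*Step 2: the Jacobson radical of $E$ is zero.* The radical is nil by Step 1, and it is $H$-invariant. If it is nonzero, some $I_g$ is nil. Let $\Gamma=\langle h_1,\dots,h_r\rangle\le K_g$, and let $E_0$ be its span in $E$. The ideal $\mathfrak n=\sum_iE_0(h_i-1)$ of $E_0$ is nil. Choose $d$ with $(h_i-1)^d=0$ for all $i$.

The image of $\Gamma$ in $E_0/\mathfrak n^{rd+1}$ is nilpotent, and it is torsion-free because the characteristic is zero. By Theorem C(1) it is virtually abelian, and hence abelian. So $E_0/\mathfrak n^{rd+1}$ is commutative, which gives $\mathfrak n^{rd}=\mathfrak n^{rd+1}$.

The powers of $\mathfrak n$ are finitely generated left ideals, so $\mathfrak n^{rd}=0$ by Nakayama's lemma. Hence $\Gamma$ is nilpotent. Thus $K_g$ is locally nilpotent, contradicting (7).

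*Step 3: idempotents.* The right annihilator of each $I_g$ is zero. Otherwise it contains some $I_{g'}$ by (8). Any $1\neq g''\in K_g\cap K_{g'}$ would then satisfy $I_{g''}^2=0$, contrary to Step 2.

Let $e\in E$ be a nonzero idempotent. The left ideal $I_ge$ is nonzero, and so is not nil. Therefore $eI_ge$ contains a non-nilpotent algebraic element, and hence a nonzero idempotent. Enumerating $K\setminus\{1\}=\{g_1,g_2,\dots\}$, we obtain nonzero idempotents $e_j\in I_{g_j}$ with $e_{j+1}\in e_jEe_j$.

Take $M,m_0$ from Lemma 3 for $E\subseteq C$, and put $L=\bigcup_jE(1-e_j)$. Since $m_0e_j\neq0$ for all $j$, we have $m_0\notin\bigcup_jM(1-e_j)=ML$. The resulting module $U$ has a nonzero vector fixed by every $e_j$. By (8), $E$ acts faithfully on $U$. The elements of $E$ of finite rank on $U$ form a nonzero $H$-invariant ideal, which contains some $I_g$.

Let $\Gamma=\langle h_1,\dots,h_r\rangle\le K_g$. Each $h_i-1$ has finite rank, so the fixed space of $\Gamma$ has finite codimension in $U$. Choose a finite-dimensional subspace containing every $(h_i-1)U$ and a complement of the fixed space. This subspace is $\Gamma$-invariant, and $\Gamma$ acts faithfully on it. By (6), $\Gamma$ is virtually abelian. Hence $K_g$ is elementary amenable, contradicting (7). ∎

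## 7. Proofs of Theorem C(3) and Corollary D

*Proof of Theorem C(3).* A simple module for a subgroup embeds in a simple module for the whole group: take a simple quotient of the induced module. So all simple modules of all subgroups of $G$ are finite dimensional. We may therefore assume $G$ is finitely generated.

In a finitely generated virtually abelian group, every subgroup is finitely generated and is an intersection of finite-index subgroups. We use this to make two observations.

(a) Let $K\le G$ and let $W$ be a simple $\mathbb CK$-module. Embed $W$ in an irreducible representation $\rho$ of $G$. By (6), $\rho(G)$ is virtually abelian. So the image of $K$ in $GL(W)$ is finitely generated, and its kernel is $K\cap\rho^{-1}(\Lambda)$ for some $\Lambda\le\rho(K)$.

The group $G$ has only countably many normal subgroups with finitely presented quotient, and each $\rho(G)$ has countably many subgroups. Hence only countably many kernels occur for a given $K$.

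Now apply this description to the irreducible representations of a finite quotient of $K$, and separate $\Lambda$ from its finitely many other cosets in $\rho(K)$. It follows that every finite-index subgroup of $K$ contains $K\cap G_0$ for some finite-index $G_0\lhd G$.

(b) Let $K\subsetneq K'\le G$ with $K'$ finitely generated. The augmentation submodule of $\mathbb C[K'/K]$ is nonzero and finitely generated, so it has a maximal submodule $Y$. The module $\mathbb C[K'/K]/Y$ has finite dimension at least $2$ and is generated by a $K$-fixed vector. Thus the image of $K$ in this representation is a proper subgroup of the image of $K'$. By (6), $K$ lies in a proper finite-index subgroup of $K'$.

Suppose $G$ is not Noetherian. Choose finitely generated subgroups $H_1\subsetneq H_2\subsetneq\cdots$, with union $H$. A *node of level $n$* is an isomorphism class of irreducible representations of $H_n$ with finite image. Its *children* are the nodes of level $n+1$ whose restrictions contain it.

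Let $W$ be a node of level $n$. By (a) and (b), there is a finite quotient of $G$ in which $\bar H_n\subsetneq\bar H_{n+1}$ and $W$ factors through $\bar H_n$. Induce $W$ to $\bar H_{n+1}$. By Frobenius reciprocity, $W$ has either a child of larger dimension or two distinct children.

The direct limit along any infinite path of nodes is a simple $\mathbb CH$-module, so it is finite dimensional. Hence some node has the same dimension as all its descendants. Each of these descendants has at least two children.

The paths from this node give uncountably many nonisomorphic simple $\mathbb CH$-modules. In each, the image of $H$ is locally finite, and it is finitely generated by (a), so it is finite. But (a) allows only countably many kernels, and a finite group has finitely many irreducible representations. This is a contradiction. ∎

*Proof of Corollary D.* Sufficiency follows from Theorem A, since countable virtually abelian groups have CCR complex group algebras.

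Conversely, suppose $\mathbb C\mathcal G$ is GCR or CCR. Theorem A gives the orbit conditions and shows that each $\mathbb CG_u$ is GCR or CCR, respectively. Let $H\le G_u$ be finitely generated. It is amenable by Theorem B, and its elementary amenable sections are virtually abelian by Theorem C(1). In the CCR case it is also Noetherian, by Theorem C(3).

By hypothesis $H$ is not exceptional, so $vb_1(H)<\infty$. Theorem C(2) shows that $H$ is virtually abelian. Thus $G_u$ is elementary amenable, and it is virtually abelian by Theorem C(1). ∎
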